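\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\proof}{\noindent{\it Proof.} \ }
\newcommand{\qed}{\hfill{\bf q.e.d.}\par\medskip}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{On existence of negative curves for space monomial curves beyond the anticanonical bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a<b$ and $c$ be pairwise coprime positive integers. Kurano and Matsuoka showed that, if $(a+b+c)^2>abc$, then a count of monomials, their condition (C2), produces a negative curve on the blow-up of ${\mathbb P}(a,b,c)$ at a general point. We obtain the same conclusion in the range
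\[
\sqrt{ab}-\sqrt{c}<\max\{2\sqrt{b/a},\ \sqrt[6]{ab}\},
\]
apart from one explicit family, for which (C2) is false. Neither term of the maximum can be multiplied by a constant bigger than one. We also give a necessary and sufficient condition for (C2) for most triples with $c/ab$ close to one.
\end{abstract}

\section{Introduction}

Let $k$ be a field, and let $a$, $b$, $c$ be pairwise coprime positive integers. Give $S=k[x,y,z]$ the grading with weights $a$, $b$, $c$. Let ${\mathfrak p}\subset S$ be the ideal of the monomial curve with these exponents, and let $X$ be the blow-up of ${\mathbb P}(a,b,c)$ at the point defined by ${\mathfrak p}$. A {\em negative curve} is an irreducible curve on $X$ of negative self-intersection, other than the exceptional curve. It exists if and only if $[{\mathfrak p}^{(r)}]_d\neq 0$ for some positive integers $d$, $r$ with $d<r\sqrt{abc}$.

Negative curves govern finite generation of the symbolic Rees ring $R_s({\mathfrak p})$. Cutkosky~\cite{Cu} proved that, in positive characteristic, $R_s({\mathfrak p})$ is Noetherian as soon as a negative curve exists. In characteristic zero this is false, by the examples of Goto, Nishida and Watanabe~\cite{GNW}.

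Kurano and Matsuoka~\cite{KM} introduced the following condition, which does not depend on $k$.
\begin{itemize}
\item[(C2)] There are positive integers $d$, $r$ such that $d<r\sqrt{abc}$ and $\dim_kS_d>r(r+1)/2$.
\end{itemize}
It implies that a negative curve exists over every field (\cite{KM}, Lemma~3.7). Their main theorem (\cite{KM}, Theorem~4.3~(3)) states that
\begin{equation}\label{KM}
(a+b+c)^2>abc,\quad (a,b,c)\neq(1,1,1)\quad\Longrightarrow\quad \mbox{(C2)}.
\end{equation}
The inequality says that $(-K_X)^2>0$. They also found, by computer, some triples for which (C2) fails.

Many individual negative curves have been constructed since then. Families are due to Srinivasan~\cite{Sr}, Kurano and Nishida~\cite{KN}, and Gonz\'alez-Anaya, Gonz\'alez and Karu~\cite{GGK1}. The last three authors catalogued the known curves in \cite{GGK2}, together with the regions of the space of triangles where they are negative. In \cite{GGK3} they gave blown-up toric surfaces without negative curves, which are not weighted projective planes. Zhou~\cite{Zh} gave a sufficient condition for a negative curve in terms of Euler characteristics.

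In this paper we determine how far (\ref{KM}) extends. For large $a<b$, the hypothesis of (\ref{KM}) is roughly $ab-\sqrt{abc}<a+b$. We shall replace it by
\[
ab-\sqrt{abc}<\max\{2b,\ (ab)^{2/3}\} .
\]
When $a$ and $b$ are comparable, the right-hand side grows from order $b$ to order $b^{4/3}$.

The curves that we use are known ones: two binomials, and the curves of \cite{GGK1}. What is new is the exact range that they cover, and the proof that (C2) fails just outside it. For the latter we borrow weight expansions and Cremona moves from the theory of symplectic embeddings (McDuff--Schlenk~\cite{MS}, McDuff~\cite{Mc}, Frenkel--M\"uller~\cite{FM}). We use them in a purely numerical form, with proofs.

In Section~\ref{sec2}, we recall the curves, and show that a triple not covered by them satisfies a strong arithmetic constraint (cf.\ Lemma~\ref{arith}).

In Section~\ref{sec3}, we give a numerical criterion for the failure of (C2) (cf.\ Proposition~\ref{criterion}).

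In Section~\ref{sec4}, we shall prove that (C2) holds in the above range, except exactly when $c=ab+a^2-b^2$ and the remainder of $a$ modulo $b-a$ lies strictly between $0$ and $(b-a)/2$ (cf.\ Theorem~\ref{main}).

In Section~\ref{sec5}, we shall prove that both terms $2b$ and $(ab)^{2/3}$ are best possible, including their coefficients (cf.\ Theorem~\ref{sharp}).

In Section~\ref{sec6}, we decide (C2) for most triples with $c/ab$ close to one, and find how often it fails (cf.\ Theorem~\ref{exact} and Corollary~\ref{density}).

Our optimality statements concern (C2). A negative curve may exist although (C2) fails, as for $(5,33,49)$ in \cite{KM}. We do not decide whether this happens for our examples, or for $(9,10,13)$.

\section{Two families of negative curves}\label{sec2}

Throughout this paper, $a$, $b$, $c$ are pairwise coprime, and $(a,b,c)\neq(1,1,1)$. We set
\[
\e=1-\sqrt{c/ab},\qquad\mbox{so that}\qquad \sqrt{abc}=ab(1-\e).
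\]
Suppose that $c$ is in the semigroup $\langle a,b\rangle$. Then $S_c$ and $S_{ab}$ have dimension at least two, and the smaller of $c$ and $ab$ is less than $\sqrt{abc}$. Hence (C2) holds with $r=1$.

From now on, assume $c\notin\langle a,b\rangle$. Then $0<\e<1$, and we can write uniquely
\[
c=ab-ib-ja
\]
with positive integers $i$, $j$. Here $(i,a)=(j,b)=1$. Put $t=i/a$ and $u=j/b$. Interchanging $a$ and $b$ if necessary, we assume $t\geq u$. We set
\[
\eta_1=\e-t,\quad \eta_2=\e-u,\quad m=\lfloor 1/\e\rfloor,\quad n=m+1,\quad \sigma=m\e-nu=n\eta_2-\e .
\]
Since $(1-\e)^2=1-t-u$, we have
\begin{equation}\label{eta}
\eta_1+\eta_2=\e^2 .
\end{equation}
If $\e$ were equal to $1/m$, then $ab=m^2$ and $ib+ja=2m-1$, contrary to $ib+ja\geq 2\sqrt{ab}$. Therefore $m\e<1<n\e$.

\begin{Proposition}\label{curves}
If $\eta_1<0$, then (C2) holds with $r=1$. If $\sigma<0$, then (C2) holds with $r=m$.
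\end{Proposition}

\proof
The monomials $y^{a-i}$ and $x^jz$ have degree $ab(1-t)$. This proves the first assertion.

Write $v_+=\max\{v,0\}$, and set
\[
d=(m-1)ab+b(a-ni)_++a(b-nj)_+ .
\]
For $0\leq l\leq m-1$, the integer $d-lc$ is the sum of $(m-1-l)ab$ and an element of $\langle a,b\rangle$. So $S_d$ has at least $m-l$ monomials in which the exponent of $z$ is $l$. Further,
\[
d-nc=b(ni-a)_++a(nj-b)_+\in\langle a,b\rangle .
\]
Hence $\dim_kS_d>m(m+1)/2$.

The inequality $d<m\sqrt{abc}$ is equivalent to
\[
(1-nt)_++(1-nu)_+<1-m\e .
\]
If $nt\geq1$, it follows from $\sigma<0$ and $m\e<1$. If $nt<1$, then $nu<1$, and the left-hand side is $1-m\e+(1-\e)(1-n\e)$, which is less than $1-m\e$.
\qed

\begin{Definition}
\begin{rm}
We say that $(a,b,c)$ is {\em critical} if $\eta_1\geq0$ and $\sigma\geq0$.
\end{rm}
\end{Definition}

By Proposition~\ref{curves}, (C2) can fail only for critical triples.

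\begin{Lemma}\label{arith}
We have
\begin{equation}\label{defect}
\frac{ib-ja-ij}{ab}=\e^3-\eta_1(2+\eta_2).
\end{equation}
If $(a,b,c)$ is critical, then $|ib-ja-ij|\leq ab\e^3$.
\end{Lemma}

\proof
The left-hand side of (\ref{defect}) is $t-u-tu$. By (\ref{eta}), we have $t-u=\e^2-2\eta_1$ and $tu=\e^2-\e^3+\eta_1\eta_2$. This gives (\ref{defect}).

Suppose that the triple is critical. Since $\sigma\geq0$ and $n<1+1/\e$,
\[
0\leq\eta_1\leq\e^2-\frac{\e}{n}<\frac{\e^3}{1+\e} .
\]
As $0<\eta_2\leq\e^2$, we get $0\leq\eta_1(2+\eta_2)<2\e^3$.
\qed

\begin{Lemma}\label{one}
If $i=1$ or $j=1$, then (C2) holds.
\end{Lemma}

\proof
We may assume that the triple is critical. Then $t,u\leq\e$, and so $\e(1-\e)=t+u-\e\leq\min\{t,u\}$. Therefore
\[
\sqrt{abc}-c=ab\e(1-\e)\leq\min\{ib,ja\}<a+b ,
\]
and (\ref{KM}) applies.
\qed

\section{A criterion for the failure of (C2)}\label{sec3}

\begin{Definition}
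\begin{rm}
Let $D=(A,B;w_1,\ldots,w_N)$ be a real vector. We call the $w_\nu$ its {\em weights}, and put $D^2=2AB-\sum w_\nu^2$. A {\em test vector} is an integer vector $C=(p,q;r_1,\ldots,r_N)$ such that
\[
q\geq0\quad\mbox{and}\quad (p+1)(q+1)>\sum_\nu\frac{r_\nu(r_\nu+1)}{2} .
\]
Set $D.C=Aq+Bp-\sum w_\nu r_\nu$. We say that $D$ is {\em unobstructed} if $D.C\geq0$ for every test vector $C$.
\end{rm}
\end{Definition}

A test vector automatically has $p\geq0$. So we may interchange $A$ and $B$ without affecting unobstructedness. We may also permute the weights and delete zero weights. The same is true for the {\em move}
\[
(A,B;w_1,w_2,w_3,\ldots)\longmapsto(A+B-w_1-w_2,\ B;\ B-w_1,\ B-w_2,\ w_3,\ldots).
\]
Indeed, the same formula defines an involution on integer vectors $C$. It preserves $q$ and $(p+1)(q+1)-\sum r_\nu(r_\nu+1)/2$, and applying it to both vectors preserves $D.C$. We write $D\sim D'$ if $D'$ is obtained from $D$ by these operations. They preserve $D^2$.

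\begin{Lemma}\label{terminal}
Assume that $D^2=0$, $B>0$, and $0\leq w_\nu\leq B$ for all $\nu$. Then $D$ is unobstructed in each of the following cases.
\begin{enumerate}
\item $\sum_\nu\min\{w_\nu,B-w_\nu\}^2\geq2B^2$.
\item At least eleven weights lie in the interval $[B/3,2B/3]$.
\end{enumerate}
\end{Lemma}

\proof
We may assume $B=1$. Let $C$ be a test vector, and put $Y=q+1$. We have $2A=\sum w_\nu^2$ and $2Yp\geq\sum r_\nu(r_\nu+1)-2q$. Therefore
\begin{align*}
2Y\,D.C&\geq\sum_\nu\left((r_\nu-Yw_\nu)(r_\nu-Yw_\nu+1)+Yw_\nu(1-w_\nu)\right)-2q\\
&\geq\sum_\nu\Phi(w_\nu)-2q,
\end{align*}
where
\[
\Phi(w)=Yw(1-w)-\{Yw\}(1-\{Yw\})
\]
and $\{\ \}$ denotes the fractional part. Note that $\Phi(w)=\Phi(1-w)$.

We claim that $\Phi(w)\geq qw^2$ for $0\leq w\leq1/2$. If $Yw\leq1$, then $\Phi(w)=Yqw^2$. If $Yw>1$, then
\[
\Phi(w)-qw^2\geq(1-2w)\left(Yw-\frac{1+2w}{4}\right)\geq0 .
\]
This proves the lemma in the first case, and shows that $\Phi\geq0$ on $[0,1]$. If $1/3\leq w\leq2/3$ and $q\geq1$, then $\Phi(w)\geq2Y/9-1/4\geq7q/36$. This proves it in the second case.
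\qed

For non-negative rational numbers $\alpha$, $\beta$, the {\em weight expansion} $W(\alpha,\beta)=W(\beta,\alpha)$ is the list defined by
\[
W(\alpha,0)=\emptyset,\qquad W(\alpha,\beta)=(\alpha,W(\alpha,\beta-\alpha))\quad(0<\alpha\leq\beta).
\]
Its entries are at most $\min\{\alpha,\beta\}$, and the sum of their squares is $\alpha\beta$. The next lemma is one half of a result of McDuff~\cite{Mc}.

\begin{Lemma}\label{weights}
Let $\alpha,\beta>0$, $W(\alpha,\beta)=(w_1,\ldots,w_N)$ and $L\in{\mathbb R}$. Then there are integers $r_\nu\geq0$ such that $\sum w_\nu r_\nu\geq L$ and
\[
\sum_\nu\frac{r_\nu(r_\nu+1)}{2}\leq\sharp\{(v,l)\in{\mathbb Z}_{\geq0}^2\mid\alpha v+\beta l<L\}.
\]
\end{Lemma}

\proof
We may assume $L>0$ and $\alpha\leq\beta$. Put $r_1=\lceil L/\beta\rceil$. The $r_1(r_1+1)/2$ points with $v+l<r_1$ belong to the set. If $\alpha=\beta$, we are done.

Suppose $\alpha<\beta$. A point $(v',l)\in{\mathbb Z}_{\geq0}^2$ with $\alpha v'+(\beta-\alpha)l<L-\alpha r_1$ has $l<r_1$. It gives the further point $(v'+r_1-l,l)$ of the set. Now apply induction on $N$ to $(\alpha,\beta-\alpha)$ and $L-\alpha r_1$.
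\qed

For a critical triple, we set
\[
\alpha_1=1-mt,\qquad\alpha_2=1-nu,\qquad L=\alpha_1+\sigma=\alpha_2+m\eta_1 .
\]
Both $\alpha_1$ and $\alpha_2$ are at least $1-m\e>0$. We write $w^{\times l}$ for $l$ copies of $w$.

\begin{Proposition}\label{criterion}
Let $(a,b,c)$ be critical, and set
\[
D_1=(L,\e;\ W(\alpha_1,t),\ W(\alpha_2,u),\ \eta_1^{\times m},\ \eta_2^{\times n}).
\]
Then $D_1^2=0$. If $D_1$ is unobstructed, then (C2) does not hold.
\end{Proposition}

\proof
Set $D_0=(1,1;\ 1,\ 1-\e,\ W(t,1),\ W(u,1))$. Then $D_0^2=0$. Apply the move to the first two weights, and interchange $A$ and $B$. We obtain
\[
D_0\sim(1,\e;\ \e,\ t^{\times m},\ u^{\times n},\ W(\alpha_1,t),\ W(\alpha_2,u)).
\]
Group the first $2n$ weights in pairs, and apply the move to each pair. This gives $D_0\sim D_1$.

Assume that (C2) holds for $d$ and $r$. We shall find a test vector $C$ with $D_0.C<0$. Choose integers $A_0$, $B_0$ with $aA_0+bB_0=d$, and put $q=\lfloor d/c\rfloor$. For $0\leq l\leq q$, the monomials of degree $d$ in which $z$ has exponent $l$ are
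\[
x^{A_0+jl+bv}\,y^{B_0+il-al-av}\,z^l ,
\]
where $v$ is an integer making both exponents non-negative. Their number is
\[
\lfloor B_0/a+tl\rfloor+\lfloor A_0/b+ul\rfloor-l+1 .
\]
Put
\[
p_1=\lfloor B_0/a+tq\rfloor,\quad p_2=\lfloor A_0/b+uq\rfloor,\quad L_1=p_1-B_0/a,\quad L_2=p_2-A_0/b,
\]
and $p=p_1+p_2$. Summing over $l$, we obtain
\[
\dim_kS_d=(p+1)(q+1)-\frac{q(q+1)}{2}-N_1-N_2 .
\]
Here $N_1$ (resp.\ $N_2$) is the number of $(v,l)\in{\mathbb Z}_{\geq0}^2$ with $v+tl<L_1$ (resp.\ $v+ul<L_2$).

Apply Lemma~\ref{weights} to $W(t,1)$ with $L_1$, and to $W(u,1)$ with $L_2$. Append the resulting integers to $(p,q;q,r)$, and call the result $C$. Since $\dim_kS_d>r(r+1)/2$, it is a test vector. We have
\[
D_0.C\leq p-L_1-L_2-(1-\e)r=\frac{d}{ab}-(1-\e)r<0 .
\]
\qed

Let $(h,i)$ be a pair of coprime positive integers. By the {\em Euclidean steps} for $(h,i)$, we mean the following subtractions. Subtract the second entry from the first if it is not bigger than the first. Otherwise, subtract the first from the second. Repeat until $(0,1)$ is reached.

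\begin{Lemma}\label{euclid}
Let $(a,b,c)$ be critical, and assume $a=mi+h$ with $0<h<i$. Assume that the Euclidean steps for $(h,i)$, applied to $(\alpha_2,u)$, produce no negative entry. Then
\[
D_1\sim(A',w;\ \eta_2^{\times n},\ldots),\qquad w=i\sigma+h\eta_2,
\]
for some $A'$, where all the weights lie in $[0,w]$.
\end{Lemma}

\proof
Consider a vector $(A,B;W(\gamma_1,\beta_1),W(\gamma_2,\beta_2),\ldots)$, and put $f_\nu=A-\gamma_\nu$ and $g_\nu=B-\beta_\nu$. For $D_1$, we have $(\gamma_1,\beta_1)=(h/a,i/a)$ and
\[
(f_1,f_2,g_1,g_2)=(\sigma,m\eta_1,\eta_1,\eta_2).
\]
If $\gamma_\nu\geq\beta_\nu$ for $\nu=1,2$, apply the move to the weights $\beta_1$, $\beta_2$. Its effect is as follows:
\begin{itemize}
\item $\gamma_\nu$ is replaced by $\gamma_\nu-\beta_\nu$,
\item $(f_1,f_2)$ is replaced by $(f_1+g_2,f_2+g_1)$,
\item two new weights $g_1$, $g_2$ are added to the list.
\end{itemize}
There is a symmetric operation with $A$ and $B$ interchanged. So we can carry out the Euclidean steps for $(h,i)$ on both pairs at once.

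During this process, the $f_\nu$ and $g_\nu$ do not decrease, and $a(\beta_1f_1+\gamma_1g_2)$ keeps its initial value $w$. At the end we have $(\gamma_1,\beta_1)=(0,1/a)$, so that $A=f_1=w$. The last step is of the first kind. Hence the final values satisfy $g_2\leq f_1=w$ and $g_1\leq f_2\leq w$. Therefore $\eta_1$, $\eta_2$ and all the added weights are at most $w$. The entries of $W(\gamma_2,\beta_2)$ are at most $\gamma_2\leq w$. Finally, interchange $A$ and $B$.
\qed

\section{The case where $\sqrt{ab}-\sqrt{c}$ is small}\label{sec4}

\begin{Theorem}\label{main}
Let $a$, $b$, $c$ be pairwise coprime positive integers such that $a<b$ and
\begin{equation}\label{range}
\sqrt{ab}-\sqrt{c}<\max\{2\sqrt{b/a},\ \sqrt[6]{ab}\}.
\end{equation}
Let $h$ be the remainder of $a$ on division by $b-a$. Then (C2) fails if and only if
\begin{equation}\label{exception}
c=ab+a^2-b^2\quad\mbox{and}\quad 0<h<\frac{b-a}{2} .
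\end{equation}
In particular, unless (\ref{exception}) holds, a negative curve exists over every field, and $R_s({\mathfrak p})$ is Noetherian in every positive characteristic.
\end{Theorem}

\proof
The inequality (\ref{range}) means that $\e<2/a$ or $ab\e^3<1$.

First assume that (C2) fails. Then $c\notin\langle a,b\rangle$, and the triple is critical. By Lemma~\ref{one}, we have $i,j\geq2$, whence $\e\geq2/a$. So $ab\e^3<1$.

For the moment, order $a$ and $b$ so that $t\geq u$. By Lemma~\ref{arith}, the integer $ib-ja-ij$ is zero, that is, $ib=j(a+i)$. Since $(i,a+i)=(j,b)=1$, we get $i=j$ and $b=a+i$. Thus this order agrees with $a<b$, and $c=ab+a^2-b^2$.

It remains to decide (C2) for the triples
\[
(a,b,c)=(a,\ a+i,\ a^2-ai-i^2),\qquad t=i/a,\quad u=i/b,
\]
which satisfy (\ref{range}). If $i=1$, then $h=0$, and (C2) holds by Lemma~\ref{one}. If $i=2$, then $h=1$ and
\[
(a+b+c)^2=(a^2-2)^2>a^4-8a^2-8a=abc .
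\]
So (C2) holds by (\ref{KM}).

Assume $i\geq3$. By (\ref{defect}),
\begin{equation}\label{e1}
\eta_1(2+\eta_2)=\e^3 ,
\end{equation}
and so $0<\eta_1<\e^3/2$. Then $\e>t>2/a$, and (\ref{range}) gives $ab\e^3<1$. It follows that
\[
i^3b<a^2,\qquad a>i^3,\qquad \e<i^{-2}\leq1/9 .
\]
We have $0<1/t-1/\e=\eta_1/(t\e)<\e<1/i$, and $h\geq1$. Hence $a=mi+h$. Therefore
\[
\alpha_1=1-mt=h/a,\qquad\alpha_2=1-nu=h/b .
\]

We shall determine the sign of $\sigma=(m-nu)-m(1-\e)$. Using $t+u=u(2+t)$, we obtain
\begin{align*}
(m-nu)^2-m^2(1-\e)^2&=u\,(n^2u+m^2t-2m)\\
&=\frac{u}{i}\left(i-2h+\frac{h^2}{a}+\frac{h^2}{b}\right).
\end{align*}
Here $0<h^2/a+h^2/b<1$, because $a>i^3$. Also $2h\neq i$, because $(h,i)=1$. If $2h>i$, then $\sigma<0$, and (C2) holds by Proposition~\ref{curves}.

Suppose $2h<i$. Then the triple is critical. Since $(\alpha_2,u)$ is proportional to $(h,i)$, Lemma~\ref{euclid} applies. We have $\sigma=m\eta_1-hi/ab$ and $\eta_2=\eta_1+i^2/ab$. Hence
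\[
w=i\sigma+h\eta_2=a\eta_1 .
\]
By (\ref{eta}) and (\ref{e1}), $\eta_2(2+\eta_2)=\e^2(2-\e+\eta_2)$. Therefore
\[
\frac{\eta_2}{w}=\frac{2-\e+\eta_2}{a\e}=\frac{(2-\e+\eta_2)(1-\eta_1/\e)}{i},
\qquad\mbox{and so}\qquad \frac{1.8}{i}<\frac{\eta_2}{w}<\frac{2}{i} .
\]
If $i\geq4$, then $\eta_2<w/2$. Since $n>a/i>i^2$, we have $n\eta_2^2>2w^2$, and we are in the first case of Lemma~\ref{terminal}.

If $i=3$, then $w/3<\eta_2<2w/3$. The inequality $27(a+3)<a^2$ gives $a\geq30$ and $n\geq11$. So we are in the second case of Lemma~\ref{terminal}.

In both cases $D_1$ is unobstructed, and (C2) fails by Proposition~\ref{criterion}. The last assertion of the theorem follows from \cite{KM}, Lemma~3.7, and \cite{Cu}.
\qed

\begin{Remark}
\begin{rm}
The range (\ref{range}) contains all but finitely many of the triples $a<b<c$ with $(a+b+c)^2>abc$. Indeed, such a triple satisfies
\[
\e(1-\e)<\frac1a+\frac1b\qquad\mbox{and}\qquad\e<1-\frac{1}{\sqrt a} .
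\]
Suppose $\e\geq2/a$. Then $a\geq5$ and $\e(1-\e)\geq\frac2a(1-\frac2a)$, whence $b<a^2/(a-4)$. For large $a$, this gives $b=O(a)$ and $\e=O(1/a)$, so that $ab\e^3<1$. For bounded $a$, only finitely many triples remain.
\end{rm}
\end{Remark}

\begin{Remark}
\begin{rm}
The triples $(31,34,859)$ and $(32,35,919)$ both satisfy (\ref{range}) and $c=ab+a^2-b^2$. Neither satisfies the hypothesis of (\ref{KM}). The first one does not satisfy (C2). The second one satisfies it with $r=10$ and $d=10144$.
\end{rm}
\end{Remark}

\section{Examples that do not satisfy (C2)}\label{sec5}

\begin{Proposition}\label{family}
Let $i\geq2$, and let $a$ be an integer with $a\equiv-1\pmod i$ and $a+1\geq2i(i+1)^2$. Let $j$ and $b$ be positive integers such that
\begin{equation}\label{unit}
a^2j-i(a-i)b=1 ,
\end{equation}
and set $c=ab-ib-ja$. Then $a$, $b$, $c$ are pairwise coprime, (C2) does not hold, and
\begin{equation}\label{close}
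0<\e-\frac ia<\frac{2}{3a^2b} .
\end{equation}
\end{Proposition}

\proof
By (\ref{unit}), we have $(a,b)=(i,a)=(j,b)=1$. So $a$, $b$, $c$ are pairwise coprime. Further,
\[
u=t(1-t)+\frac{1}{a^2b},\qquad(1-\e)^2=(1-t)^2-\frac{1}{a^2b} .
\]
As $t\leq1/17$, this gives $c>0$, $t>u$ and (\ref{close}). It follows that $n=(a+1)/i$, that is, $a=mi+h$ with $h=i-1$. By (\ref{unit}), we have $b\geq n$.

A direct computation gives
\[
\eta_2=t^2+\eta_1-\frac{1}{a^2b},\qquad\sigma=\frac{i}{a^2}+m\eta_1-\frac{n}{a^2b} .
\]
Therefore
\begin{equation}\label{sizes}
\frac34t^2\leq\eta_2\leq t^2,\qquad\frac12t^2\leq i\sigma\leq t^2 .
\end{equation}
In particular, the triple is critical.

The Euclidean steps for $(i-1,i)$ consist of one subtraction of the first entry from the second, followed by $i-1$ subtractions of the second from the first. They can be applied to $(\alpha_2,u)$ if $u\geq\alpha_2$ and $i\alpha_2\geq(i-1)u$.

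The first inequality holds because $a\geq i^2+i$, so that
\[
(n+1)u\geq(1+t+1/a)(1-t)\geq1 .
\]
For the second, we have $\alpha_2-\alpha_1=\sigma-m\eta_1>0$. Hence $i\alpha_2>i\alpha_1=(i-1)t>(i-1)u$.

Thus Lemma~\ref{euclid} applies with $w=i\sigma+(i-1)\eta_2$. By (\ref{sizes}),
\[
i-\frac12\leq\frac{w}{\eta_2}\leq i+1,\qquad\mbox{whence}\qquad\min\{\eta_2,w-\eta_2\}\geq\frac{w}{i+1} .
\]
Since $n\geq2(i+1)^2$, Lemma~\ref{terminal} and Proposition~\ref{criterion} complete the proof.
\qed

\begin{Theorem}\label{sharp}
Both terms on the right-hand side of (\ref{range}) are best possible, in the following sense.
\begin{enumerate}
\item
For every odd $a\geq35$, there are infinitely many pairwise coprime triples $(a,b,c)$ for which (C2) fails, $c\neq ab+a^2-b^2$, and
\[
\sqrt{ab}-\sqrt c<2\sqrt{b/a}+\frac{1}{\sqrt{a^3b}} .
\]
\item
Let $i\geq2$, $j\equiv1\pmod i$ and $j\geq4i+1$. Set
\[
a=i^2j+i-1,\qquad b=\frac{j(a+i)+1}{i},\qquad c=ab-ib-ja .
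\]
Then $a$, $b$, $c$ are pairwise coprime, (C2) fails, $c\neq ab+a^2-b^2$, and
\[
\sqrt{ab}-\sqrt c<\left(1+\frac1a\right)\sqrt[6]{ab} .
\]
\end{enumerate}
\end{Theorem}

\proof
For the assertion (1), take $i=2$ in Proposition~\ref{family}. The equation (\ref{unit}) has infinitely many positive solutions. For each of them, the inequality follows from (\ref{close}). Those with $j\neq2$ have $c\neq ab+a^2-b^2$.

In the assertion (2), the hypotheses of Proposition~\ref{family} are satisfied, and $ib-ja-ij=1$. In particular, $c\neq ab+a^2-b^2$. By (\ref{defect}) and (\ref{close}),
\[
ab\e^3=1+ab\,\eta_1(2+\eta_2)<1+\frac2a .
\]
The inequality follows, since $\sqrt{ab}-\sqrt c=\e\sqrt{ab}$.
\qed

In the assertion (2), the ratio $b/a$ is asymptotic to $j/i$. So the bound $\sqrt[6]{ab}$ is approached when $b/a$ tends to any given real number bigger than $4$. For $i=2$, it is approached with $b$ asymptotic to $a^2/8$, which is where the two terms of (\ref{range}) meet.

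\section{The case where $c/ab$ is close to one}\label{sec6}

We denote by $\|v\|$ the distance from a real number $v$ to the nearest integer. The second half of the next proof is in the spirit of the packing stability arguments in \cite{MS} and \cite{BH}.

\begin{Theorem}\label{exact}
Assume that $c\notin\langle a,b\rangle$, and that $\|l/\e\|\geq9\e$ for $l=1,\ldots,6$. Then (C2) fails if and only if $(a,b,c)$ is critical, that is,
\[
\max\{t,u\}\leq\e\qquad\mbox{and}\qquad\min\{t,u\}\leq\frac{m}{m+1}\,\e .
\]
\end{Theorem}

\proof
By Propositions~\ref{curves} and \ref{criterion}, it suffices to show that $D_1$ is unobstructed for a critical triple. Note that $\e\leq1/18$.

Let $Q$ be the polygon with vertices
\[
(\alpha_1,0),\quad(L,0),\quad(L,\eta_2),\quad(m\eta_1,\e),\quad(0,\e),\quad(0,t).
\]
It is obtained from the rectangle $[0,L]\times[0,\e]$ by cutting off, at two opposite corners, the triangles with legs $(\alpha_1,t)$ and $(\alpha_2,u)$.

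First we shall prove that the width of $Q$ is at least $3\e^2$ with respect to every non-zero integral linear form $(l,l')$. Put $\theta=1/\e-m$ and $s=\sigma+m\eta_1$. Then $L=\theta\e+s$. Since $\sigma+n\eta_1=(1-\theta)\e^2$, we have $s\geq\frac mn(1-\theta)\e^2$.

We may assume $l\geq0$. Comparing $(L,0)$ with $(0,\e)$, we see that the width is at least $|l'\e-lL|$. This is enough if $l=0$. It is also enough if $l'\leq0$, because $L\geq\theta\e\geq9\e^2$.

Suppose that $l,l'\geq1$, and that the width is less than $3\e^2$. Compare $(\alpha_1,0)$ with $(L,\eta_2)$, and $(0,t)$ with $(m\eta_1,\e)$. Adding the two inequalities, we get
\[
ls+l'\e^2<6\e^2 .
\]
Together with $|l'\e-lL|<3\e^2$, this gives $|l'-l\theta|<9\e$. It also gives
\[
\frac mn\,(l-9\e)<\frac mn\,\bigl(l(1-\theta)+l'\bigr)<6 .
\]
Since $m\geq18$, we obtain $l\leq6$. This contradicts the assumption.

Move the origin to the centroid of $Q$. The centroid of a plane convex body divides each width in a ratio between $1:2$ and $2:1$. So every non-zero integral linear form has maximum at least $\e^2$ on $Q$.

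Let $C$ be a test vector for $D_1$. Replacing negative entries $r_\nu$ by zero, we may assume that all of them are non-negative. Let $M_1,\ldots,M_{m+n}$ be the entries attached to the weights $\eta_1$ and $\eta_2$, and write $\omega_1,\ldots,\omega_{m+n}$ for these weights. Then $\omega_\nu\leq\e^2$.

The two weight expansions in $D_1$ describe a toric blow-up $V$ of ${\mathbb P}^1\times{\mathbb P}^1$. On $V$, the vector $(L,\e;W(\alpha_1,t),W(\alpha_2,u))$ is the class of the nef ${\mathbb R}$-divisor $D_Q$ with polygon $Q$. Let $C_V$ be the divisor class on $V$ given by the remaining entries of $C$. Since $q\geq0$, we have $h^2(V,C_V)=0$. By the Riemann--Roch theorem,
\[
h^0(V,C_V)>\sum_\nu\frac{M_\nu(M_\nu+1)}{2} .
\]

Let $P$ be the convex hull of the exponents of the monomials in $H^0(V,C_V)$. Let $\ell$ be its lattice perimeter, a segment being counted twice. Denote the mixed area by a dot, normalized so that $P\cdot P$ is twice the area of $P$. By Pick's formula,
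\begin{equation}\label{pick}
P\cdot P+\ell\geq\sum M_\nu^2+\sum M_\nu .
\end{equation}
On a further toric blow-up, $C_V$ is the sum of the divisor of $P$ and an effective divisor. Since $D_Q$ is nef, $D_Q.C_V\geq Q\cdot P$. So it is enough to prove
\[
Q\cdot P\geq\sum\omega_\nu M_\nu .
\]

The mixed area $Q\cdot P$ is the sum, over the edges of $P$, of the lattice length times the maximum on $Q$ of the primitive outer normal. Hence $Q\cdot P\geq\e^2\ell$. If $\ell\geq\sum M_\nu$, we are done.

Otherwise, $P\cdot P\geq\sum M_\nu^2$ by (\ref{pick}). Since $D_1^2=0$, we have $Q\cdot Q=\sum\omega_\nu^2$. By the inequalities of Minkowski and Cauchy--Schwarz,
\[
Q\cdot P\geq\sqrt{(Q\cdot Q)(P\cdot P)}\geq\sum\omega_\nu M_\nu .
\]
\qed

\begin{Corollary}\label{density}
Let $\delta>0$ be small. For coprime $a$ and $b$, consider the integers $c$ prime to $ab$ such that $c\notin\langle a,b\rangle$ and $c\geq(1-\delta)^2ab$. As $\min\{a,b\}\to\infty$, every limit point of the proportion of these $c$ for which (C2) fails is
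\[
\frac{\delta^2}{4}+O(\delta^3).
\]
\end{Corollary}

\proof
The points $(i/a,j/b)$ with $(i,a)=(j,b)=1$ become equidistributed in the unit square. The integers $c$ in question correspond to the triangle $t+u\leq2\delta-\delta^2$, whose area is $2\delta^2+O(\delta^3)$.

In the half $t\geq u$, we have $dt\,du=2(1-\e)\,d\e\,d\eta_1$. The critical triples are those with
\[
0\leq\eta_1\leq\left(n-\frac1\e\right)\frac{\e^2}{n} .
\]
On each interval $1/n<\e<1/(n-1)$, the factor $n-1/\e$ has mean $1/2+O(\e)$. So the critical region, in both halves together, has area $\delta^4/2+O(\delta^5)$.

The values of $\e$ excluded in Theorem~\ref{exact} form a fraction $O(\e)$ of each such interval. They contribute $O(\delta^5)$ to this area, and the assertion follows.
\qed

All the triples in Corollary~\ref{density} satisfy $(a+b+c)^2>(1-\delta)^2abc$. Thus, if $abc$ is replaced by $\lambda abc$ in (\ref{KM}) for any constant $\lambda<1$, the conclusion fails for a positive proportion of them.

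\end{document}
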